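\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\iu}{\mathrm{i}}

\title{Optimal Second-Order Matrix Khintchine Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
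Tropp's second-order matrix Khintchine inequality bounds the Schatten $q$-norm of a Gaussian matrix by a multiple of $q^{1/4}\sigma_q+q^{1/2}w_q$, where $\sigma_q$ is the standard deviation and $w_q$ is the matrix alignment parameter. This paper shows that the Schatten $q$-norm differs from that of the free model by at most $C\sqrt q\,w_q$, in either direction. The result holds for every mean and every real $q\ge5$. It has no dimensional factor and no symmetry hypothesis, and the order $\sqrt q$ is the best possible.
\end{abstract}

\maketitle

\section{Motivation}

The moments of a Gaussian matrix are sums over pairings. Noncrossing pairings give the moments of a deterministic operator, the free model. Tropp~\cite{Tro18} introduced the matrix alignment parameter to measure the effect of one crossing. A definitive moment inequality in terms of this parameter should have three features.

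\begin{itemize}
\item \textbf{Exact leading term.} The main term should be the free moment, with constant one, and the estimate should be two-sided.
\item \textbf{Optimal error.} The error should grow like the square root of the order, as the moments of a normal variable do.
\item \textbf{Generality.} The dimension should not appear, and the mean and covariance should be arbitrary.
\end{itemize}

\noindent
We prove an inequality with all three features.

\section{The Second-Order Matrix Khintchine Inequality}

We begin with the model, its free counterpart, and two examples that limit what can be true.

\subsection{The Model and Its Parameters}

Fix Hermitian $d\times d$ matrices $A,H_1,\dots,H_n$, where the $H_i$ are not all zero. Let $\gamma\in\R^n$ be a standard normal vector, and put
$$
X:=\sum\nolimits_i\gamma_iH_i,\qquad Y:=A+X,\qquad E_q:=\big(\E\|Y\|_q^q\big)^{1/q}.
$$
Here $\|\cdot\|_q$ is the Schatten norm for the unnormalized trace. Define
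$$
\cS(M):=\sum\nolimits_iH_iMH_i,\qquad V:=\cS(I),\qquad
\cW(M_1,M_2,M_3):=\sum\nolimits_{i,j}H_iM_1H_jM_2H_iM_3H_j.
$$

\begin{definition}[Standard Deviation and Alignment~\cite{Tro18}]
For $q\ge4$, let
$$
\sigma_q:=\|V\|_{q/2}^{1/2}\qquad\text{and}\qquad
w_q:=\max_{Q_1,Q_2,Q_3\ \mathrm{unitary}}\|\cW(Q_1,Q_2,Q_3)\|_{q/4}^{1/4}.
$$
We write $\sigma:=\sigma_\infty$ and $w:=w_\infty$.
\end{definition}

Tropp showed that $w_q\le\sigma_q$. His main theorem states that, when $A=0$ and $p\ge3$ is an integer,
\begin{equation}\label{eq:tropp}
E_{2p}\le3\sqrt[4]{2p-5}\cdot\sigma_{2p}+\sqrt{2p-4}\cdot w_{2p}.
\end{equation}
If every matrix $\E X^k$ is scalar (\emph{strong isotropy}), he also proved that
\begin{equation}\label{eq:tropp-iso}
d^{-1/(2p)}E_{2p}\le\Cat_p^{1/(2p)}\sigma+2^{1/4}p^{5/4}w,
\end{equation}
together with a lower bound when $p^{7/4}w\le0.7\sigma$. The Catalan numbers satisfy $\Cat_p\le4^p$.

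\subsection{The Free Model}

Let $\ell_1,\dots,\ell_n$ be the left creation operators on the full Fock space over $\C^n$, so that $\ell_i^*\ell_j=1_{i=j}$. The vacuum state $\tau$ is a trace on the von Neumann algebra generated by the free semicircular variables $\ell_i+\ell_i^*$; see~\cite{NS06}. Set
$$
L:=\sum\nolimits_iH_i\otimes\ell_i,\qquad Y_\free:=A\otimes1+L+L^*,\qquad
F_q:=\big((\tr\otimes\tau)|Y_\free|^q\big)^{1/q}.
$$
The matrix moments $\Gamma_k:=(\mathrm{id}\otimes\tau)(Y_\free^k)$ obey the standard recursion
\begin{equation}\label{eq:free-rec}
\Gamma_0=I,\qquad\Gamma_{k+1}=\Gamma_kA+\sum\nolimits_{a+b=k-1}\Gamma_a\cS(\Gamma_b).
\end{equation}
In particular, $\Gamma_{2p}=\Cat_p\sigma^{2p}I$ when $A=0$ and $V=\sigma^2I$.

\subsection{Two Examples}\label{sec:examples}

First, let $Y$ be a scalar standard normal variable. Then $w_q=1$ and $F_q\le2$, while $E_q$ has order $\sqrt q$. So $E_q$ can exceed $F_q$ by a multiple of $\sqrt q\,w_q$.

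Second, let $A=0$ and $H_i=U_i/\sqrt n$, where the $U_i$ are anticommuting Hermitian unitaries. Then $V=I$ and $X^2=n^{-1}|\gamma|^2I$. For fixed $q\ge4$, we have $d^{-1/q}E_q\to1$ as $n\to\infty$, whereas $d^{-1/q}F_q\ge2^{1/4}$ and $d^{-1/q}w_q\le1$. So $E_q$ can fall below $F_q$ by a multiple of $w_q$.

\subsection{A Question}

These examples suggest a common strengthening of \eqref{eq:tropp} and \eqref{eq:tropp-iso}.

\begin{quotation}\bf
Is every Gaussian matrix as close to its free model, relative to its alignment parameter, as a single normal variable?
\end{quotation}

\section{An Optimal Comparison with the Free Model}

This section states the results and reduces the main theorem to two estimates. Throughout, $C$ is an absolute constant whose value may change between appearances.

\subsection{The Main Result}

\begin{theorem}[Optimal Second-Order Khintchine]\label{thm:main}
For every Hermitian Gaussian matrix $Y$ and every real $q\ge5$,
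\begin{equation}\label{eq:main}
|E_q-F_q|\le C\sqrt q\cdot w_q.
\end{equation}
More precisely,
\begin{equation}\label{eq:fine}
-C(\log q)^{3/4}w_q\ \le\ E_q-F_q\ \le\ C\max\Big\{\frac{q\,w_q^2}{E_q},\ (\log q)^{3/4}w_q\Big\}.
\end{equation}
\end{theorem}

The first example in Section~\ref{sec:examples} shows that \eqref{eq:main} is optimal up to the value of $C$. The second shows that the lower bound in \eqref{eq:fine} is optimal up to the factor $(\log q)^{3/4}$. Rectangular matrices are covered by passing to the Hermitian dilation.

\begin{corollary}[Centered Series]\label{cor:centered}
Let $A=0$, and let $p\ge3$ be an integer. Then
$$
E_{2p}\le\Cat_p^{1/(2p)}\sigma_{2p}+C\sqrt p\cdot w_{2p}\le2\sigma_{2p}+C\sqrt p\cdot w_{2p}.
$$
If $\E X^2$ is a scalar matrix, then
$\big|d^{-1/(2p)}E_{2p}-\Cat_p^{1/(2p)}\sigma\big|\le C\sqrt p\cdot w$.
\end{corollary}

\begin{proof}
Induction with \eqref{eq:free-rec} and Proposition~\ref{prop:holder} below gives $\|\Gamma_{2k}\|_{p/k}\le\Cat_k\sigma_{2p}^{2k}$ for $k\le p$. Hence $F_{2p}^{2p}\le\Cat_p\sigma_{2p}^{2p}$, with equality when $V$ is scalar. Apply \eqref{eq:main}, and note that $w_q\le d^{1/q}w$.
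\end{proof}

At the cost of an absolute constant in the alignment term, the corollary removes the factor $p^{1/4}$ from \eqref{eq:tropp}. It also replaces $p^{5/4}$ by $p^{1/2}$ in \eqref{eq:tropp-iso} and dispenses with strong isotropy.

\subsection{Two Regimes}

Theorem~\ref{thm:main} rests on two estimates with different proofs. The first is accurate when the order $q$ is low in comparison with $E_q/w_q$.

\begin{theorem}[Low Order]\label{thm:low}
For real $q\ge5$,
$$
|E_q^4-F_q^4|\le Cq^3w_q^4.
$$
For an even integer $q\ge4$, the same bound holds with $\binom{q-1}{3}$ in place of $Cq^3$.
\end{theorem}

The second determines the norm only to relative accuracy $(\log q)/q$, but it has the right dependence on the alignment.

\begin{theorem}[High Order]\label{thm:high}
For real $q\ge5$,
$$
E_q-F_q\le C\max\Big\{\frac{q\,w_q^2}{E_q},\ \frac{\log q}{q}E_q\Big\}
\qquad\text{and}\qquad
F_q-E_q\le C\max\Big\{w_q,\ \frac{\log q}{q}F_q\Big\}.
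$$
\end{theorem}

\noindent
The proofs occupy Sections~\ref{sec:low} and~\ref{sec:high}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:=\max\{E_q,F_q\}$ and $\eta:=|E_q-F_q|$. Theorem~\ref{thm:low} gives $\eta\le Cq^3w_q^4/T^3$. If $\eta\le CT(\log q)/q$, then
$$
\eta^4=\eta^3\cdot\eta\le C(\log q)^3w_q^4.
$$
Otherwise, Theorem~\ref{thm:high} gives $\eta\le Cw_q$ when $T=F_q$, and $\eta\le Cqw_q^2/E_q$ when $T=E_q$. This proves \eqref{eq:fine}. In the last case, $\eta^2\le\eta E_q\le Cqw_q^2$, so \eqref{eq:main} also holds.
\end{proof}

\subsection{Discussion}

We do not know whether the factor $(\log q)^{3/4}$ in \eqref{eq:fine} is needed. The two theorems remove it when $qw_q\le T$ or $qw_q\ge T\log q$, where $T=\max\{E_q,F_q\}$, so only the range between these thresholds is open. The factor has no effect on \eqref{eq:main}. We have not tried to find the best constant $C$.

\subsection{Related Work}

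Bandeira, Boedihardjo \& van Handel~\cite[Thm.~2.7]{BBvH23} proved the closest earlier result. Let $v^2$ be the spectral norm of the covariance matrix of the entries of $X$. For integer $p$, they showed that
\begin{equation}\label{eq:bbvh}
d^{-1/(2p)}|E_{2p}-F_{2p}|\le2p^{3/4}\sqrt{v\sigma}.
\end{equation}
Their argument passes through the alignment parameter of an auxiliary matrix of large dimension. They also proved that $w\le\sqrt{v\sigma}$. Thus Theorem~\ref{thm:main} lowers the exponent in \eqref{eq:bbvh} from $3/4$ to $1/2$, and it replaces $d^{1/(2p)}\sqrt{v\sigma}$ by the smaller quantity $w_{2p}$. See~\cite{BCSvH24} for two-sided bounds on spectral edges and~\cite{WLZ26} for an algorithmic approach to \eqref{eq:bbvh}.

Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti \& Wang~\cite{BKNPW26} recently proved that $\E\|X\|\le2\sigma+6\kappa\sqrt{\log d}$ for a new parameter $\kappa\le\min\{\sigma,v\}$. They also obtained an upper bound, in terms of $v$, whose leading term is the free norm. These theorems concern the spectral norm. We do not claim that Theorem~\ref{thm:main} implies them.

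Several of our tools come from earlier work. The H\"older inequality for crossings adapts the interpolation argument of~\cite{Tro18}. The path in Section~\ref{sec:low} is an infinite-dimensional version of the one in~\cite{BBvH23}. The certificates in Section~\ref{sec:high} are modeled on Lehner's formula for the free norm~\cite{Leh99}. Testing a Lehner-type inequality with Gaussian creation operators is the central device of~\cite{BKNPW26}. Our localization step follows the idea of the IMS formula~\cite{CFKS87}, and the appendix is in the spirit of multiple operator integrals~\cite{PSS13}.

\section{Notation \& Background}

From now on, fix $q\ge4$, and abbreviate $E:=E_q$ and $F:=F_q$.

\subsection{Graded Norms}

For a random matrix $M$ and real $k\in(0,q]$, define
$$
\|M\|_{(k)}:=\big(\E\|M\|_{q/k}^{q/k}\big)^{k/q}.
$$
Let $\|M\|_{(0)}$ be the essential supremum of the spectral norm. The inequalities of H\"older and Jensen give
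$$
\|MN\|_{(k+l)}\le\|M\|_{(k)}\|N\|_{(l)},\qquad\|\E M\|_{(k)}\le\|M\|_{(k)},\qquad|\E\tr M|\le\|M\|_{(q)}.
$$
The \emph{crossing form} is
$$
\Lambda(M_0,M_1,M_2,M_3):=\tr[M_0\cW(M_1,M_2,M_3)].
$$
It is invariant under cyclic shifts of its arguments.

\begin{fact}[Multilinear Interpolation]\label{fact:interp}
Given a multilinear form on $d\times d$ matrices, the tuples $(1/p_0,\dots,1/p_m)\in[0,1]^{m+1}$ for which it is bounded by a fixed constant times $\prod_j\|M_j\|_{p_j}$ form a convex set.
\end{fact}

\noindent
This is~\cite[Thm.~4.4.1]{BL76}, applied to the complex interpolation scale of Schatten classes~\cite{PX03}.

\begin{proposition}[H\"older Inequalities]\label{prop:holder}
For $k\in[0,q-2]$, and for nonnegative $k_j$ with $k_0+\dots+k_3=q-4$,
\begin{gather*}
\|\cS(M)\|_{(k+2)}\le\sigma_q^2\|M\|_{(k)},\qquad
\|\cW(M_1,M_2,M_3)\|_{(k_1+k_2+k_3+4)}\le w_q^4\prod\nolimits_{j=1}^3\|M_j\|_{(k_j)},\\
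|\E\Lambda(M_0,\dots,M_3)|\le w_q^4\prod\nolimits_{j=0}^3\|M_j\|_{(k_j)}.
\end{gather*}
\end{proposition}

\begin{proof}
By H\"older's inequality for expectations, we may assume the matrices are deterministic. The second and third bounds are then equivalent by duality. A contraction is an average of two unitaries, so the definition of $w_q$ gives the third bound when $k_0=q-4$. Cyclic invariance gives the other three vertices of the simplex of exponents. Fact~\ref{fact:interp} gives the rest.

For the first bound, apply the same argument to the symmetric form $\tr[M_0\cS(M)]$. The vertex $k=0$ follows from $\cS(M)=H(I\otimes M)H^*$, where the row $H:=[H_1\cdots H_n]$ has $\|H\|_q=\sigma_q$.
\end{proof}

A \emph{matrix probability measure} is a Borel measure $\nu$ on $\R$ with positive-semidefinite values and $\nu(\R)=I$. The spectral measure $\nu_Y$ of $Y$ is a random example. The image $\nu_\free$ of the spectral measure of $Y_\free$ under $\mathrm{id}\otimes\tau$ is a deterministic one.

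\begin{lemma}[Jensen Inequality]\label{lem:jensen}
Let $\nu$ be a random matrix probability measure, and put $T^q:=\E\int|x|^q\tr\nu(dx)$. If $e:\R\to\C$ is Borel and $|e(x)|\le|x|^k$ for some $k\in[0,q]$, then $\|\int e\,d\nu\|_{(k)}\le T^k$.
\end{lemma}

\begin{proof}
For a unit vector $u$, let $\nu_u:=u^*\nu u$, which is a probability measure. By Cauchy--Schwarz, a singular value of $\int e\,d\nu$ with singular vectors $u,u'$ is at most
$$
\Big(\int|x|^kd\nu_u\Big)^{1/2}\Big(\int|x|^kd\nu_{u'}\Big)^{1/2}.
$$
This settles $k=0$. For $k>0$, raise to the power $q/k$ and apply Jensen's inequality. Then sum over the singular values using Cauchy--Schwarz, and take the expectation.
\end{proof}

Both models have first matrix moment $A$ and second matrix moment $A^2+V$. Therefore,
\begin{equation}\label{eq:apriori}
\|A\|_q\le\min\{E,F\}\qquad\text{and}\qquad\sigma_q\le\min\{E,F\}.
\end{equation}

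\subsection{Gaussian Calculus}

Write $\partial_i$ for the derivative in $\gamma_i$, and let $\partial_i^*f:=\gamma_if-\partial_if$. The following identities are standard~\cite{NP12}. We apply them to matrices entrywise.

\begin{fact}[Gaussian Identities]\label{fact:gauss}
For smooth $f,g$ whose derivatives grow at most polynomially,
\begin{align}
\E[f\,\partial_i^*g]&=\E[(\partial_if)\,g],\label{eq:ibp}\\
\E[(\partial_i^*f)(\partial_j^*g)]&=1_{i=j}\E[fg]+\E[(\partial_jf)(\partial_ig)],\label{eq:ccr}\\
\E[fg]-\E f\,\E g&=\int_0^1\sum\nolimits_j\E[\partial_jf(\gamma)\,\partial_jg(\gamma_\varrho)]\,d\varrho.\label{eq:cov}
\end{align}
Here $\gamma_\varrho:=\varrho\gamma+\sqrt{1-\varrho^2}\,\gamma'$ for an independent copy $\gamma'$ of $\gamma$.
\end{fact}

\subsection{Divided Differences}

Let $f^{[r]}$ be the $r$th divided difference of $f$. For a $C^1$ function $f$, the Daleckii--Krein formula~\cite[Sec.~V.3]{Bha97} states that
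\begin{equation}\label{eq:dk}
\partial_if(Y)=\iint f^{[1]}(x,x')\,\nu_Y(dx)\,H_i\,\nu_Y(dx').
\end{equation}
To combine such formulas with H\"older's inequality, we separate the variables.

\begin{definition}[Separation]
A function $h:\R^{r+1}\to\C$ has a \emph{separation of degree $k$ and mass $m$} if
$$
h(x_0,\dots,x_r)=\int\prod\nolimits_je_{j,\omega}(x_j)\,\pi(d\omega),
$$
where $\pi$ is a positive measure of mass at most $m$, and the measurable factors satisfy $|e_{j,\omega}(x)|\le|x|^{k_j(\omega)}$ with $k_j(\omega)\ge0$ and $\sum_jk_j(\omega)=k$.
\end{definition}

For $\zeta\in\C$, put $\varphi_\zeta(x):=x^\zeta$ when $x>0$, and $\varphi_\zeta(x):=0$ otherwise.

\begin{proposition}[Separation of Powers]\label{prop:sep}
If $\alpha:=\real\zeta\ge4$ and $r\in\{1,2,3\}$, then $\varphi_\zeta^{[r]}$ has a separation of degree $\alpha-r$ and mass $C\alpha^r(|\zeta|/\alpha)^C$.
\end{proposition}

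\noindent
The proof is in Appendix~\ref{app:sep}.

\section{Moments of Low Order}\label{sec:low}

This section proves Theorem~\ref{thm:low}.

\subsection{Discussion}

The parameter $w_q$ controls crossings only between $d\times d$ matrices. We therefore connect the two models by a path of random matrix probability measures on $\C^d$. The derivative along the path is an ordinary Gaussian covariance, which produces exactly one crossing.

\subsection{The Path}

\begin{lemma}[Interpolating Measures]\label{lem:path}
There are matrix probability measures $\nu_t=\nu_t(\gamma)$ for $t\in[0,1]$, with $\nu_0=\nu_\free$ and $\nu_1=\nu_Y$, whose moments $N_k:=\int x^kd\nu_t$ satisfy
\begin{equation}\label{eq:path}
N_{k+1}=N_k(A+\sqrt tX)+(1-t)\sum\nolimits_{a+b=k-1}N_a\cS(\E N_b).
\end{equation}
Moreover, $\sup_t\E\int e^{c|x|}\tr\nu_t(dx)<\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
Take the full Fock space over $\C^n\otimes L_2(\R^n)$, where $\R^n$ carries the Gaussian measure, and tensor it with $\C^d$. In this proof, $\ell_i$ creates the $i$th basis vector tensored with the constant function $1$, and $L:=\sum_iH_i\otimes\ell_i$.

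Fix $\gamma$. Let $J$ multiply level zero by $A+\sqrt tX(\gamma)$. On each higher level, let $J$ multiply by $A+\sqrt tX(\tilde\gamma)$, where $\tilde\gamma$ is the Gaussian variable of the leftmost tensor factor. Since $J$ is self-adjoint and $L$ is bounded, the operator
$$
\mathbf Y:=J+\sqrt{1-t}\,(L+L^*)
$$
is self-adjoint. Define $\nu_t$ as the compression of its spectral measure to level zero. The endpoints are as claimed.

Polynomial vectors of finite level are preserved by $\mathbf Y$, so $N_k$ is the compression of $\mathbf Y^k$. Expand this power into $3^k$ words, and split off the rightmost excursion from level zero. A step that stays at level zero contributes $A+\sqrt tX$. A proper excursion creates a factor with a fresh variable $\tilde\gamma$, evolves for $b$ steps by a copy of $\mathbf Y$ based at $\tilde\gamma$, and averages over $\tilde\gamma$ on its return. It contributes $(1-t)\cS(\E N_b)$. This proves \eqref{eq:path}.

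Each nonzero word is built from $j$ factors distributed as $A+\sqrt tX$, from $(k-j)/2$ applications of $\cS$, and from expectations. Since $\|\cS(M)\|\le\sigma^2\|M\|$, H\"older's inequality gives $\E\|N_k\|\le(c_0\sqrt k)^k$, with $c_0$ independent of $t$ and $k$. The exponential moment bound follows.
\end{proof}

\subsection{Differentiating the Moments}

Introduce the formal power series $R:=\sum_kN_ks^k$ and $G:=\E R$. Their coefficients are polynomials in $\gamma$ and $\sqrt t$. The recursion \eqref{eq:path} says that
$$
R^{-1}=I-s(A+\sqrt tX)-(1-t)s^2\cS(G).
$$
Consider the scalar series
$$
\Psi:=\E\tr\log R-\tfrac12(1-t)s^2\tr[G\cS(G)].
$$
When we differentiate $\Psi$, the terms containing a derivative of $G$ cancel because $\tr[M\cS(M')]$ is symmetric in $M$ and $M'$. Thus
$$
s\,\partial_s\Psi=\E\tr[R(I-R^{-1})]=\tr(G-I),\qquad
\partial_t\Psi=\frac{s}{2\sqrt t}\E\tr[RX]-\frac{s^2}2\tr[G\cS(G)].
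$$
Now $\partial_iR=s\sqrt t\,RH_iR$. Apply \eqref{eq:ibp} and then \eqref{eq:cov} to obtain
$$
\partial_t\Psi=\frac{s^2}2\big(\E\tr[R\cS(R)]-\tr[G\cS(G)]\big)=\frac{ts^4}2\int_0^1\E\Lambda(R,R,R',R')\,d\varrho.
$$
A prime on $R$ or $\nu_t$ denotes evaluation at $\gamma_\varrho$.

The coefficient of $s^k$ in $\Psi$ is $k^{-1}\E\tr N_k$. Write $\mu_t:=\E\tr\nu_t$, and compare coefficients. For $f(x)=x^k$ and $0\le t_1\le t_2\le1$, we find
\begin{equation}\label{eq:flow}
\int f\,d(\mu_{t_2}-\mu_{t_1})=\int_{t_1}^{t_2}\!\!\int_0^1\frac t2\,\E\int_{\R^4}(f')^{[3]}\ \Lambda\big(\nu_t(dx_0),\nu_t(dx_1),\nu_t'(dx_2),\nu_t'(dx_3)\big)\,d\varrho\,dt.
\end{equation}
Indeed, $(f')^{[3]}$ is $k$ times the sum of all monomials of degree $k-4$ in four variables.

The identity extends to $f(x)=|x|^q$ for $q\ge5$. To see this, note that the measure on $\R^4$ is dominated by a constant times the product of the four trace measures. Also, $|(f')^{[3]}|\le\sup|f^{(4)}|/6$, with the supremum over the convex hull of the arguments. The exponential moment bound therefore permits dominated convergence. We pass to $e^{\iu\xi x}$ by power series and to smooth compactly supported functions by Fourier inversion. Finally, we approximate $|x|^q$ locally in $C^4$, with a uniform polynomial bound on the derivatives.

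\subsection{Finding the Alignment Parameter}

For $f(x)=|x|^q$, we have $f'(x)=q\varphi_{q-1}(x)-q\varphi_{q-1}(-x)$. By Proposition~\ref{prop:sep}, $(f')^{[3]}$ has a separation of degree $q-4$ and mass $m=Cq^4$. For even $q$, the sum of monomials is itself a separation, with $m=q\binom{q-1}3$.

Let $u(t):=\int|x|^qd\mu_t>0$. Insert the separation into \eqref{eq:flow}, and apply Proposition~\ref{prop:holder} and Lemma~\ref{lem:jensen}. We see that $u$ is absolutely continuous and that
$$
|u'(t)|\le\tfrac t2\,m\,w_q^4\,u(t)^{1-4/q}\quad\text{almost everywhere}.
$$
Integration gives $|u(1)^{4/q}-u(0)^{4/q}|\le(m/q)w_q^4$. This is Theorem~\ref{thm:low}.

\section{Moments of High Order}\label{sec:high}

This section proves Theorem~\ref{thm:high}. The theorem is trivial for $q<30$, so assume $q\ge30$.

\subsection{Discussion}

Lehner's formula bounds the top of the free spectrum by means of a single positive matrix. A Schatten norm can receive contributions from every scale of the spectrum, so we use a polynomial family of matrices, indexed by an inverse scale $s$. We build the family from the model with the smaller norm and test it on the other model.

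For a polynomial $M(s)=\sum_kM_ks^k$ of degree at most $q$, with random matrix coefficients, and for $\lambda>0$, define
$$
[M]_\lambda:=\sum\nolimits_k\|M_k\|_{(k)}\lambda^{-k}.
$$
As long as degrees stay at most $q$, this norm is submultiplicative, and $[s^2\cS(M)]_\lambda\le(\sigma_q/\lambda)^2[M]_\lambda$. Expectation does not increase it.

\begin{definition}[Certificate]
A \emph{certificate} is a pair of deterministic matrix polynomials $Z,B$, with $\deg Z\le q/5$ and $\deg B<q$, such that
\begin{equation}\label{eq:cert}
\begin{bmatrix}I-sA-s^2\cS(Z(s))+B(s)&I\\I&Z(s)\end{bmatrix}\succeq0\quad\text{for all }s\in\R.
\end{equation}
\end{definition}

\subsection{Constructing a Certificate}

\begin{proposition}[Construction]\label{prop:build}
Let $P$ be the free norm $F$ or the Gaussian norm $E$. Let $\lambda>P$ and $\theta:=P/\lambda$. There is a certificate with
$$
[Z]_\lambda\le\frac2{1-\theta}\qquad\text{and}\qquad[B]_\lambda\le\frac1q+2q^5\theta^{q/10}+\beta.
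$$
In the free case, $\beta=0$. In the Gaussian case, $\beta=(w_q/\lambda)^4(1-\theta)^{-3}$.
\end{proposition}

\begin{proof}
Let $M_k:=\Gamma_k$ in the free case and $M_k:=Y^k$ in the Gaussian case. Then $\|M_k\|_{(k)}\le P^k$ for $k\le q$. Put $K:=2\lfloor q/10\rfloor$, so that $q/10\le K\le q/5$ and $4K+4<q$. Define
\begin{align*}
G&:=\sum\nolimits_{k\le K}s^kM_k,\qquad\Phi:=I-sA-s^2\cS(G),\\
\Theta&:=\sum\nolimits_{k\le K}s^k\Big(M_{k+1}-M_kA-\sum\nolimits_{a+b=k-1}M_a\cS(M_b)\Big),\\
\Delta&:=s^{K+1}M_{K+1}+\sum\nolimits_{a,b\le K,\ a+b\ge K}s^{a+b+2}M_a\cS(M_b).
\end{align*}
Since $K$ is even, $1+x+\dots+x^K$ is positive on $\R$. Hence $G\succeq0$ for real $s$. Multiplying out gives
\begin{equation}\label{eq:GPhi}
G\Phi=I+s\Theta-\Delta.
\end{equation}

In the free case, $\Theta=0$ by \eqref{eq:free-rec}. In the Gaussian case, the formula $\partial_iY^k=\sum_{a+b=k-1}Y^aH_iY^b$ shows that $\Theta=\sum_i(\partial_i^*G)H_i$. Therefore, \eqref{eq:ibp} gives $\E\Theta=0$ and
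$$
s\,\E[\Phi\Theta]=-s^3\sum\nolimits_i\E[\cS(\partial_iG)\,GH_i]
=-\sum\nolimits_{a+b<K,\ c\le K}s^{a+b+c+4}\,\E\cW(Y^a,Y^b,Y^c).
$$
In both cases, Proposition~\ref{prop:holder} yields $[s\,\E[\Phi\Theta]]_\lambda\le\beta$.

Write $\bar\Delta:=\E\Delta$, and form the positive-semidefinite matrix
$$
\E\begin{bmatrix}\Phi G\Phi&\Phi G\\G\Phi&G\end{bmatrix}
+\begin{bmatrix}q\bar\Delta^*\bar\Delta&\bar\Delta^*\\\bar\Delta&q^{-1}I\end{bmatrix}.
$$
By \eqref{eq:GPhi}, its off-diagonal blocks equal $I$. It has the form \eqref{eq:cert} with
$$
Z:=\E G+q^{-1}I,\qquad
B:=s\,\E[\Phi\Theta]-\E[\Phi\Delta]+q\bar\Delta^*\bar\Delta+q^{-1}s^2V.
$$
The degrees are at most $K$ and $4K+4$. By \eqref{eq:apriori},
\begin{gather*}
[G]_\lambda\le\min\{K+1,(1-\theta)^{-1}\},\qquad[\Phi]_\lambda\le K+3\le q,\qquad[s^2V]_\lambda\le1,\\
[\Delta]_\lambda\le\big(1+(K+1)^2\big)\theta^{K+1}\le q^2\theta^{q/10}.
\end{gather*}
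These estimates give the stated bounds.
\end{proof}

\subsection{Testing a Certificate}

For a deterministic matrix $M$ and a $C^1$ function $f$ whose derivative grows at most polynomially, define
$$
\Cr(M;f):=\sum\nolimits_{i,j}\E\tr\big[(\partial_jf(Y))^*H_iMH_j\,\partial_if(Y)\big].
$$

\begin{lemma}[Basic Inequality]\label{lem:basic}
Let $(Z,B)$ be a certificate, let $s\in\R$, and let $f$ be a real Schwartz function. With $\nu:=\E\nu_Y$ and $\mu:=\tr\nu$,
\begin{equation}\label{eq:basic}
s\int xf^2d\mu\le\int f^2d\mu+\tr\Big[B(s)\int f^2d\nu\Big]+s^2\Cr(Z(s);f).
\end{equation}
For $\nu:=\nu_\free$, the same inequality holds without the last term.
\end{lemma}

\begin{proof}
Write $\langle M,N\rangle:=\E\tr[M^*N]$. Put $M:=f(Y)$ and $D:=\sum_iH_i\partial_i^*M$. By \eqref{eq:ibp},
$$
2\real\langle M,D\rangle=\sum\nolimits_i\E\,(2\gamma_i-\partial_i)\tr[M^*H_iM]=\langle M,XM\rangle.
$$
By \eqref{eq:ccr},
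$$
\langle D,ZD\rangle=\langle M,\cS(Z)M\rangle+\Cr(Z;f).
$$
Evaluate the quadratic form \eqref{eq:cert} at the column $(M,-sD)$. The terms with $\cS(Z)$ cancel, and what remains is \eqref{eq:basic}.

In the free case, $L^*(Z\otimes1)L=\cS(Z)\otimes1$. Evaluating \eqref{eq:cert} at the column $(I,-sL)$ gives
$$
sY_\free\preceq(I+B(s))\otimes1.
$$
Multiply on both sides by $f(Y_\free)$, and apply the trace $\tr\otimes\tau$.
\end{proof}

The last term in \eqref{eq:basic} contains a single crossing.

\begin{lemma}[The Crossing Term]\label{lem:cr}
If $f^{[1]}$ has a separation of degree $(q-k-4)/2$ and mass $m$, where $0\le k\le q-4$, then
$$
|\Cr(M;f)|\le m^2w_q^4\|M\|_{(k)}E^{q-k-4}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:dk}, $\partial_if(Y)$ is a mixture of products $e_0(Y)H_ie_1(Y)$. Hence $\Cr(M;f)$ is a mixture, of mass at most $m^2$, of terms
$$
\E\Lambda\big(e_1(Y)\tilde e_1(Y)^*,\ \tilde e_0(Y)^*,\ M,\ e_0(Y)\big).
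$$
The degrees of the four scalar functions sum to $q-k-4$. Apply Proposition~\ref{prop:holder} and Lemma~\ref{lem:jensen}.
\end{proof}

\subsection{Summing over Scales}

We apply Lemma~\ref{lem:basic} to narrow spectral windows, each with its own value of $s$. Integrating over the windows before using H\"older's inequality keeps the dimension out of the estimate.

\begin{proposition}[Testing]\label{prop:test}
Let $T$ be the free norm $F$ or the Gaussian norm $E$. For each certificate and each $\lambda>0$,
$$
\frac T\lambda-1\le4[B]_\lambda+\beta'.
$$
In the free case, $\beta'=0$. In the Gaussian case, $\beta'=Cq^2w_q^4(\lambda E)^{-2}[Z]_\lambda$.
\end{proposition}

\begin{proof}
Let $g$ be the positive square root of the $\mathrm N(0,q^{-2})$ density. For $y\in\R$, define a Schwartz function and a scale by
$$
f_y(x):=x^{q/2}g(\log x-y)\,1_{x>0},\qquad s_y:=(T/\lambda)e^{-y}.
$$
Let $\xi$ be an auxiliary $\mathrm N(0,q^2/4)$ variable. For $0\le j<q$, put $\zeta_j:=(q-j)/2+\iu\xi$ and $c_j:=e^{j^2/(2q^2)}\in[1,2]$. Completing the square in $y$ gives
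\begin{equation}\label{eq:kernel}
\int_\R s_y^jf_y(x)f_y(x')\,dy=c_j(T/\lambda)^j\,\E_\xi\big[\overline{\varphi_{\zeta_j}(x)}\,\varphi_{\zeta_j}(x')\big].
\end{equation}
Indeed, for positive $x,x'$, both sides equal $c_j(T/\lambda)^j(xx')^{(q-j)/2}\exp(-q^2\log^2(x/x')/8)$. On the diagonal, this is $c_j(T/\lambda)^jx_+^{q-j}$.

Apply \eqref{eq:basic} with $s=s_y$ and $f=f_y$, and integrate over $y$. The left-hand side is at least $(T/\lambda)\int x_+^qd\mu$. The first term on the right is $\int x_+^qd\mu$. By Lemma~\ref{lem:jensen}, the second is at most
$$
\sum\nolimits_jc_j(T/\lambda)^j\|B_j\|_{(j)}T^{q-j}\le2T^q[B]_\lambda.
$$

In the Gaussian case, $T=E$ and there is a third term. Take first divided differences of \eqref{eq:kernel} in both $x$ and $x'$, and use \eqref{eq:dk}. We obtain
$$
\int_\R s_y^2\,\Cr(Z(s_y);f_y)\,dy=\sum\nolimits_{k\le q/5}c_{k+2}(E/\lambda)^{k+2}\,\E_\xi\Cr(Z_k;\varphi_{\zeta_{k+2}}).
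$$
Fubini's theorem applies because $\int s_y^jf_y'(x)^2dy$ is a constant times $x_+^{q-j-2}$, and $f_y^{[1]}$ is an average of values of $f_y'$.

For these values of $k$, we have $q/4\le\real\zeta_{k+2}\le q/2$. By Proposition~\ref{prop:sep}, $\varphi_{\zeta_{k+2}}^{[1]}$ has a separation of degree $(q-k-4)/2$ and mass $m=Cq(1+4|\xi|/q)^C$. Since $\E_\xi m^2\le Cq^2$, Lemma~\ref{lem:cr} bounds the third term by
$$
Cq^2w_q^4\sum\nolimits_k(E/\lambda)^{k+2}\|Z_k\|_{(k)}E^{q-k-4}=Cq^2w_q^4E^{q-2}\lambda^{-2}[Z]_\lambda.
$$

Repeat the argument with $f_y(-x)$ and $-s_y$ to obtain the same estimates for $\int(-x)_+^qd\mu$. Add the two inequalities, and divide by $\int|x|^qd\mu=T^q$.
\end{proof}

\subsection{Putting the Pieces Together}

Suppose $E\ne F$. Let $T$ be the larger of these numbers and $P$ the smaller. Set
$$
\delta:=\frac{T-P}{2T}\in(0,\tfrac12]\qquad\text{and}\qquad\lambda:=(1-\delta)T.
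$$
Then $\lambda\ge T/2$ and $T/\lambda-1\ge\delta$. Also $\theta=P/\lambda\le1-\delta$. Construct a certificate from the smaller model, and test it on the larger. Propositions~\ref{prop:build} and~\ref{prop:test} give
$$
\delta\le\frac4q+8q^5e^{-\delta q/10}+
\begin{cases}
Cq^2(w_q/E)^4\,\delta^{-1},&T=E,\\
C(w_q/F)^4\,\delta^{-3},&T=F.
\end{cases}
$$
If $\delta\le100(\log q)/q$, the theorem holds. Otherwise, the first two terms on the right total at most $\delta/2$. In that event, $\delta\le Cq(w_q/E)^2$ when $T=E$, and $\delta\le Cw_q/F$ when $T=F$. Since $T-P=2\delta T$, Theorem~\ref{thm:high} follows.

\appendix

\section{Separation of Powers}\label{app:sep}

We prove Proposition~\ref{prop:sep}. We use the Leibniz rule
$$
(gh)^{[r]}(x_0,\dots,x_r)=\sum\nolimits_{i=0}^rg^{[i]}(x_0,\dots,x_i)\,h^{[r-i]}(x_i,\dots,x_r).
$$
We also use the Hermite--Genocchi formula. If $g(x)=\int\hat g(\xi)e^{\iu\xi x}d\xi$ is a Schwartz function, it gives
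\begin{equation}\label{eq:hg}
g^{[i]}(x_0,\dots,x_i)=\int\hat g(\xi)(\iu\xi)^i\int e^{\iu\xi(t_0x_0+\dots+t_ix_i)}\,dt\,d\xi,
\end{equation}
where $t$ ranges over the standard simplex, which has measure $1/i!$.

\subsection{One Scale}

Assume first that $4\le\alpha\le8$. Fix a smooth $\psi$, supported in $[1/2,2]$, with $\sum_{m\in\mathbb Z}\psi(2^{-m}x)=1$ for $x>0$. Put $\chi:=\varphi_\zeta\psi$. The series $\varphi_\zeta(x)=\sum_m2^{m\zeta}\chi(2^{-m}x)$ converges locally in $C^3$, so
\begin{equation}\label{eq:dyadic}
\varphi_\zeta^{[r]}(x_0,\dots,x_r)=\sum\nolimits_m2^{m(\zeta-r)}\chi^{[r]}(2^{-m}x_0,\dots,2^{-m}x_r).
\end{equation}
Fix a smooth $\tilde\psi$, supported in $(1/4,4)$, that equals one on $[1/2,2]$. Apply the Leibniz rule to $\chi=\chi\tilde\psi^3$. Since $r\le3$, each term has an undifferentiated factor. Use \eqref{eq:hg} on the other three factors. This expresses $\chi^{[r]}$ as a mixture of products
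$$
u(x_{j_0})\prod\nolimits_je^{\iu\xi_jx_j},\qquad|u|\le1_{[1/4,4)}.
$$
The integral of $\prod_j(1+|\xi_j|)$ against the mixing measure is at most $C|\zeta|^C$, because each derivative of $\chi$ is bounded by a polynomial in $|\zeta|$.

Call $I_l:=\{x:2^l\le|x|<2^{l+1}\}$ a \emph{shell}. For $j\ne j_0$, write
$$
e^{\iu\xi_jx}=1+\sum\nolimits_{l\in\mathbb Z}(e^{\iu\xi_jx}-1)1_{I_l}(x).
$$
The $l$th summand is bounded by $2(1+|\xi_j|)2^{-|l|/3}|x|^{1/3}$. The factor in $x_{j_0}$ splits into four pieces, each supported on a shell and bounded by $C|x|^k$ for every $k\in[0,8]$. As $\alpha-r\ge1\ge r/3$, we can assign the remaining degree to this factor.

Thus $\chi^{[r]}$ is a mixture, of mass at most $C|\zeta|^C$, of products $\prod_{j\in J}e_j(x_j)$ over nonempty index sets $J$. Each $e_j$ is supported on one shell, and $|e_j(x)|\le|x|^{k_j}$ with $k_j\ge0$ and $\sum_{j\in J}k_j=\alpha-r$.

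\subsection{All Scales}

Fix one such product. Independently for each $m\in\mathbb Z$, draw unimodular numbers $(\varepsilon_{m,j})_{j\in J}$ uniformly at random, subject to the constraint $\prod_j\varepsilon_{m,j}=2^{m(\zeta-\alpha)}$. The product over a nonempty proper subset of $J$ has mean zero. Hence
$$
\sum\nolimits_m2^{m(\zeta-r)}\prod\nolimits_{j\in J}e_j(2^{-m}x_j)
=\E_\varepsilon\prod\nolimits_{j\in J}\Big(\sum\nolimits_m\varepsilon_{m,j}\,2^{mk_j}e_j(2^{-m}x_j)\Big).
$$
At each point, an inner sum has at most one nonzero term, so it is bounded by $|x_j|^{k_j}$. Together with \eqref{eq:dyadic}, this gives a separation of $\varphi_\zeta^{[r]}$ of degree $\alpha-r$ and mass $C|\zeta|^C$.

\subsection{Large Exponents}

For general $\alpha\ge4$, put $N:=\lfloor\alpha/4\rfloor$. Then $4\le\alpha/N\le8$ and $|\zeta/N|\le8|\zeta|/\alpha$. Apply the Leibniz rule to $\varphi_\zeta=(\varphi_{\zeta/N})^N$. There are $\binom{N+r-1}r\le\alpha^r$ terms.

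In each term, at most $r$ factors are differentiated, and each of these has a separation of mass $C(|\zeta|/\alpha)^C$ by the case just treated. Every other factor has a separation of degree $\alpha/N$ and mass one. Under products, degrees add and masses multiply. The result is a separation of degree $\alpha-r$ and mass $C\alpha^r(|\zeta|/\alpha)^C$, as required.

\end{document}
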